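\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage,indentfirst}
\numberwithin{equation}{section}
\newtheorem*{thma}{\textnormal{\textit{Theorem I}}}
\newtheorem*{propb}{\textnormal{\textit{Proposition II}}}
\newtheorem*{corc}{\textnormal{\textit{Corollary III}}}
\newtheorem*{thmd}{\textnormal{\textit{Theorem IV}}}
\newtheorem{thm}{\textnormal{\textit{Theorem}}}[section]
\newtheorem{lem}[thm]{\textnormal{\textit{Lemma}}}
\begin{document}
\title{Moving Base Points and The Effective Cone Of $C_{g-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Mustopa's theorem that, for a general curve $C$ of genus $g,$ the divisor swept out on $C_{g-2}$ by the pencils of degree $g-1$ spans a boundary ray of the effective cone.  The proof comes down to one self-intersection number on $C \times C.$  It uses neither the theorems of Gieseker and Fulton--Lazarsfeld nor any formula for a cycle class on a symmetric power, and it applies to every curve of genus $g \geq 5$ which is not hyperelliptic, trigonal, bielliptic, or a smooth plane quintic.
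\end{abstract}
\maketitle

\section*{Introduction}
Let $C$ be a curve of genus $g,$ and write $C_{d}$ for its $d$-th symmetric power, whose points are the effective divisors of degree $d$ on $C.$  When $C$ is general and $d \geq 2,$ the effective cone of $C_{d}$ is two-dimensional, and Kouvidakis \cite{Kou} showed that the diagonal spans one of its two boundary rays.  For $d=g-2$ the other ray was found by Mustopa, first in genus 5 (Theorem F of \cite{Mus1}) and then in every genus $g \geq 5$ (Theorem I of \cite{Mus2}).  Results for other values of $d$ are reviewed in \cite{BKLV}.

Mustopa's ray is built from \textit{subordinate loci}.  For a pencil $(L,V)$ of degree $g-1$ on $C,$ this locus is the curve
$$\Gamma_{g-2}(L,V)=\{D \in C_{g-2}: D+p \in |V| \textnormal{ for some } p \in C\},$$
written $\Gamma_{g-2}(L)$ if the pencil is complete.  The purpose of this paper is to give an elementary proof of his theorem.  The case $g=4$ comes at no extra cost.

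\begin{thma}
Let $C$ be a general curve of genus $g \geq 4,$ and let $S \subseteq C_{g-2}$ be the union of the loci $\Gamma_{g-2}(L,V)$ over all pencils $(L,V)$ of degree $g-1.$  Then $S$ is nonempty and closed of pure codimension 1, and every effective divisor with support $S$ spans a boundary ray of the effective cone of $C_{g-2}.$
\end{thma}

It follows quickly from the next statement, in which a \textit{free pencil} means a basepoint-free line bundle $L$ of degree $g-1$ with $h^{0}(L)=2.$

\begin{propb}
With $C$ and $S$ as in Theorem I, there is a nonzero effective divisor $\mathfrak{D}$ with support $S$ such that:
\begin{itemize}
\item[(i)] the curves $\Gamma_{g-2}(L),$ for $L$ a free pencil, are irreducible and their union is dense in $S;$
\item[(ii)] $\mathfrak{D} \cdot \Gamma_{g-2}(L)=0$ for every free pencil $L.$
\end{itemize}
\end{propb}

The idea behind our proof of (ii) is that $\mathfrak{D}$ counts base points of the residual pencils $|K_{C}(-D)|.$  As $D$ runs along $\Gamma_{g-2}(L),$ the residual pencil is the \textit{fixed} pencil $|K_{C} \otimes L^{-1}|$ plus one moving base point.  This family is spanned by two curves on $C \times C,$ each consisting of the diagonal and $g-1$ fibres.  Its virtual number of base points is their intersection number
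$$(2-2g)+2(g-1)=0.$$

The divisor $\mathfrak{D},$ its description as the projection of an incidence locus, the choice of test curves, and the equality in (ii) are all due to Mustopa.  In \cite{Mus2} he obtains (ii) by computing both classes, through the formula for the class of $C^{1}_{g-1},$ the Push-Pull formula and the formula for subordinate loci, and then evaluating two alternating binomial sums.  He concludes using the irreducibility of $\mathfrak{D},$ which he deduces from Gieseker's smoothness theorem and the connectedness theorem of Fulton and Lazarsfeld.  Farkas and Verra (Theorem 0.8 of \cite{FV}) later computed the class of the universal version of $\mathfrak{D}$ on $\overline{\mathcal{M}}_{g,g-2}$ and proved it extremal there.  In the same paper they evaluate a different divisor on a test curve by means of a second Chern class on $C \times C.$

Our contribution is the base point count above, which replaces all of the class computations, together with the observation that irreducibility is not needed.  For the latter we use a routine variant of the well-known covering curve criterion (compare Lemma 4.1 of \cite{CC}).  The generality of $C$ then enters only through Riemann's count of branched covers of $\mathbb{P}^{1}.$

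Theorem I is thus proved without knowing the class of $\mathfrak{D},$ and its ray can be read off from (ii) afterwards.  As usual, $x$ denotes the class of the divisor $p+C_{g-3}$ for $p \in C,$ and $\theta$ denotes the pullback of the theta class under the Abel map $C_{g-2} \rightarrow \textnormal{Pic}^{g-2}(C).$  Let $\Delta$ be the diagonal divisor, consisting of the nonreduced $D.$  We recover Corollary IV of \cite{Mus2}.

\begin{corc}
For a general curve $C$ of genus $g \geq 4,$ the class of $\mathfrak{D}$ is a positive multiple of $(g-2)\theta-gx,$ and this class and $\Delta$ generate the effective cone of $C_{g-2}.$
\end{corc}

Since only a dimension estimate is required of $C,$ the same proof covers most special curves.

\begin{thmd}
The conclusions of Theorem I and Proposition II hold for every curve of genus $g \geq 5$ which is not hyperelliptic, trigonal, bielliptic, or a smooth plane quintic.
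\end{thmd}

\vskip10pt

\textit{Notation and Conventions:}  The ground field is $\mathbb{C},$ and $C$ is smooth, connected and projective.  As in \cite{Mus2}, \textit{general} means outside countably many proper subvarieties of $\mathcal{M}_{g},$ although a Zariski open set suffices except in Corollary III.  A nonzero effective divisor on $Y$ \textit{spans a boundary ray} if its class is not in the interior of the effective cone in $N^{1}_{\mathbb{R}}(Y).$  When this space is a plane, as it is for $Y=C_{g-2}$ with $C$ general, such a ray is extremal.  We put $C^{1}_{d}=\{D \in C_{d}:h^{0}(D) \geq 2\}.$  A set of negative dimension is empty, and $\pi_{1},\pi_{2}$ are the two projections of a product.

\section{Preliminaries}
\subsection{\textnormal{\textit{Riemann's Count}}}
The following classical estimate is the Brill--Noether bound for pencils.  We recall its proof.

\begin{lem}
\label{count}
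If $C$ is a general curve of genus $g \geq 2,$ then $\dim C^{1}_{d} \leq 2d-g-1.$
\end{lem}

\begin{proof}
A cover of $\mathbb{P}^{1}$ of degree $e$ and genus $g$ is determined, up to finitely many choices, by its branch divisor, which has degree $2g+2e-2.$  Since $\dim \mathcal{M}_{g}=3g-3,$ the maps $f:C \rightarrow \mathbb{P}^{1}$ of degree $e$ from a general curve depend on at most $2e-g+1$ parameters.  Every element of $C^{1}_{d}$ has the form $f^{\ast}(\infty)+D'$ for such a map, with $e \leq d$ and $D' \in C_{d-e}.$  Replacing $f$ by $af+b$ does not change $f^{\ast}(\infty),$ so these divisors depend on at most $(2e-g-1)+(d-e) \leq 2d-g-1$ parameters.
\end{proof}

The only property of $C$ used in Section \ref{main} is the special case
\begin{equation}
\label{hyp}
\dim C^{1}_{g-1} \leq g-3, \qquad \dim C^{1}_{g-2} \leq g-5.
\end{equation}

\subsection{\textnormal{\textit{Divisors Covered By Curves}}}
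In the next lemma the divisor may be reducible or nonreduced, and the curves need not be numerically equivalent to one another.

\begin{lem}
\label{boundary}
Let $B$ be a nonzero effective divisor on a smooth projective variety $Y.$  Suppose that a dense subset of $\textnormal{supp}(B)$ is a union of irreducible projective curves $\Gamma$ with $B \cdot \Gamma \leq 0.$  Then every effective divisor with the same support as $B$ spans a boundary ray of the effective cone of $Y.$
\end{lem}

\begin{proof}
Suppose that such a divisor $B'$ lies in the interior.  Then so does $B,$ because $mB-B'$ is effective for large $m.$  Hence $B \equiv H+G$ for $\mathbb{R}$-divisors $H$ ample and $G$ effective.  Write $G=tB+G'$ with $G'$ effective and $t \geq 0$ as large as possible, so that
$$(1-t)B \equiv H+G'.$$
Intersecting with $H^{\dim Y-1}$ shows that $t<1.$  By the choice of $t,$ some component of $B$ does not appear in $G',$ so one of the curves $\Gamma$ is not contained in $\textnormal{supp}(G').$  This gives the contradiction $0 \geq (1-t)B \cdot \Gamma=H \cdot \Gamma+G' \cdot \Gamma>0.$
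\end{proof}

\section{Proofs of Proposition II and Theorem I}
\label{main}
Let $C$ be any curve of genus $g \geq 4$ satisfying (\ref{hyp}).  Put $U=C_{g-2}-C^{1}_{g-2}$ and
$$Z=\{(p,D) \in C \times C_{g-2}: h^{0}(D+p) \geq 2\},$$
so that $S=\pi_{2}(Z).$  Riemann-Roch gives $h^{0}(D+p)=h^{0}(K_{C}(-D-p)),$ and it gives $h^{0}(K_{C}(-D))=2$ for $D \in U.$  The fibre of $Z$ over $D \in U$ is therefore the base locus of the pencil $|K_{C}(-D)|.$  In particular, it is finite.

Let $\delta \subset C \times C$ be the diagonal, and let $\mathcal{U} \subset C \times C_{g-2}$ be the universal divisor.  A free pencil $L$ defines a map $f:C \rightarrow \mathbb{P}^{1},$ and the effective divisor $(C \times_{\mathbb{P}^{1}} C)-\delta$ on $C \times C$ defines a morphism
$$\gamma_{L}:C \rightarrow C_{g-2}, \qquad q \mapsto f^{\ast}(f(q))-q,$$
with image $\Gamma_{g-2}(L).$  It is an embedding because $q \mapsto L(-q)$ embeds $C$ in $\textnormal{Pic}^{g-2}(C),$ and it lands in $U$ because $h^{0}(L(-q))=1$ for all $q.$  By construction,
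\begin{equation}
\label{univ}
(1 \times \gamma_{L})^{\ast}\mathcal{O}(\mathcal{U}) \cong \pi_{1}^{\ast}L \otimes \pi_{2}^{\ast}L \otimes \mathcal{O}(-\delta).
\end{equation}

\medskip

\textit{Proof of Proposition II:}  (i) Suppose first that $Z$ is empty, and fix $D' \in C_{g-3}.$  Then $h^{0}(K_{C}(-D')) \geq 3,$ while $h^{0}(K_{C}(-D'-p-q))=1$ for all $p,q \in C.$  So $K_{C}(-D')$ embeds $C$ as a plane curve of degree $g+1,$ whose genus is $g(g-1)/2>g.$  Hence $Z$ is nonempty.

Now $Z$ is the locus where the restriction $H^{0}(K_{C}) \rightarrow H^{0}(K_{C}|_{D+p}),$ a map between vector bundles of ranks $g$ and $g-1,$ is not surjective.  Each of its components thus has codimension at most 2, that is, dimension at least $g-3.$  It is also the preimage of $C^{1}_{g-1}$ under the finite map $(p,D) \mapsto D+p.$  By (\ref{hyp}) it has pure dimension $g-3.$

Let $Z^{\circ} \subseteq Z$ consist of the pairs for which $\mathcal{O}_{C}(D+p)$ is a free pencil.  If $(p,D) \in Z-Z^{\circ},$ then $|D+p|$ has a base point or has dimension at least 2.  In either case $D+p \in C+C^{1}_{g-2},$ a set of dimension at most $g-4$ by (\ref{hyp}).  So $Z^{\circ}$ is dense in $Z.$  Its image $\pi_{2}(Z^{\circ}),$ which is the union of the irreducible curves $\gamma_{L}(C),$ is then dense in $S.$

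\smallskip

(ii) On $C \times U,$ define
$$M=\pi_{1}^{\ast}K_{C} \otimes \mathcal{O}(-\mathcal{U}), \qquad E=\mathcal{H}om(\pi_{2}^{\ast}\pi_{2\ast}M,M).$$
By Grauert's Theorem, $\pi_{2\ast}M$ is a bundle of rank 2 whose formation commutes with base change.  Evaluation is a section of the rank-2 bundle $E,$ and its zero scheme $Z_{U}$ is supported on $Z \cap (C \times U).$  This set is finite over $U,$ has pure codimension 2, and is dense in $Z$ because it contains $Z^{\circ}.$  Consequently the closure $\mathfrak{D}$ of the cycle $\pi_{2\ast}[Z_{U}]$ is a nonzero effective divisor with support $S.$

A zero scheme of the expected codimension represents the top Chern class, so $\mathfrak{D}|_{U}$ has class $\pi_{2\ast}c_{2}(E).$  Pushforward by $\pi_{2}$ commutes with pullback by $\gamma_{L}:C \rightarrow U.$  (For these two standard facts, see Proposition 14.1 and Theorem 6.2 of \cite{Ful}.)  Therefore
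$$\mathfrak{D} \cdot \Gamma_{g-2}(L)=\int_{C \times C}c_{2}\big((1 \times \gamma_{L})^{\ast}E\big).$$

Put $A=K_{C} \otimes L^{-1}$ and $N=\pi_{1}^{\ast}A \otimes \mathcal{O}(\delta).$  By (\ref{univ}), $M$ pulls back to $N \otimes \pi_{2}^{\ast}L^{-1}.$  The factor $\pi_{2}^{\ast}L^{-1}$ cancels in the definition of $E$ by the projection formula, so $E$ pulls back to $\mathcal{H}om(\pi_{2}^{\ast}\pi_{2\ast}N,N).$

For every $q \in C$ the inclusion $H^{0}(A) \subseteq H^{0}(A(q))$ is an equality: indeed $h^{0}(A)=h^{0}(L)=2,$ and $A(q) \cong K_{C}(-\gamma_{L}(q))$ with $\gamma_{L}(q) \in U.$  Thus multiplication by the equation of $\delta$ is an isomorphism $H^{0}(A) \otimes \mathcal{O}_{C} \rightarrow \pi_{2\ast}N.$  It follows that $(1 \times \gamma_{L})^{\ast}E \cong N \oplus N,$ and
$$\mathfrak{D} \cdot \Gamma_{g-2}(L)=c_{1}(N)^{2}=\delta^{2}+2\deg A=(2-2g)+2(g-1)=0,$$
as claimed. \hfill \qedsymbol

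\medskip

\textit{Proof of Theorem I:}  By Proposition II, $S$ is the support of the nonzero effective divisor $\mathfrak{D},$ and Lemma \ref{boundary} applies with $B=\mathfrak{D}.$ \hfill \qedsymbol

\section{Proof of Corollary III}
Here we use two standard facts.  For general $C,$ the classes $\theta$ and $x$ form a basis of $N^{1}_{\mathbb{R}}(C_{g-2})$ (see \cite{Kou}), and the class of $\Delta$ is $2((2g-3)x-\theta)$ (Proposition 5.1 in Chapter VIII of \cite{ACGH}).

Fix a free pencil $L$ and divisors $D' \in C_{g-3},$ $D'' \in C_{g-4}.$  The degrees of $\theta$ and $x$ along three maps $C \rightarrow C_{g-2}$ are as follows.
$$\begin{array}{c|ccc}
 & \gamma_{L} & q \mapsto D'+q & q \mapsto D''+2q\\
\hline
\theta & g & g & 4g\\
x & g-2 & 1 & 2
\end{array}$$
For the first row, the composition of each map with the Abel map is a translate of $n$ times the Abel--Jacobi embedding of $C,$ with $n=-1,1,2,$ so $\theta$ has degree $n^{2}g.$  For the second row, $\mathcal{O}(p+C_{g-3})$ is the restriction of $\mathcal{O}(\mathcal{U})$ to $\{p\} \times C_{g-2}.$  It pulls back to $L(-p)$ under the first map by (\ref{univ}), and to $\mathcal{O}_{C}(p)$ and $\mathcal{O}_{C}(2p)$ under the other two.

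By Proposition II and the first column, $\mathfrak{D} \equiv c((g-2)\theta-gx)$ for some $c \neq 0.$  The curves of the second column cover $C_{g-2},$ so their intersection number $cg(g-3)$ with $\mathfrak{D}$ is nonnegative.  Hence $c>0.$  The curves of the third column cover $\Delta$ and have intersection number $-12$ with it, so Lemma \ref{boundary} recovers Kouvidakis' result that $\Delta$ spans a boundary ray.  The effective classes $\mathfrak{D}$ and $\Delta$ are linearly independent and lie on the boundary of a convex cone in a plane, so they generate that cone. \hfill \qedsymbol

\section{The Case Of A Special Curve}
For Theorem IV we replace Lemma \ref{count} by the theorems of Martens and Mumford (Theorems 5.1 and 5.2 in Chapter IV of \cite{ACGH}).  Together with Clifford's Theorem they give the following, where $W^{r}_{d}(C)$ is the locus of line bundles of degree $d$ with $h^{0} \geq r+1.$

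\begin{thm}
\label{mm}
Let $C$ be a curve of genus $g \geq 5$ which is not hyperelliptic, trigonal, bielliptic, or a smooth plane quintic.  Then for every $r \geq 1,$
$$\dim W^{r}_{g-1}(C) \leq g-2r-2, \qquad \dim W^{r}_{g-2}(C) \leq g-2r-4.$$
\end{thm}

\textit{Proof of Theorem IV:}  The set of $D \in C_{d}$ with $h^{0}(D)=r+1$ has dimension at most $\dim W^{r}_{d}(C)+r.$  Theorem \ref{mm} therefore implies (\ref{hyp}), and Section \ref{main} applies without change. \hfill \qedsymbol

\medskip

For these curves $N^{1}_{\mathbb{R}}(C_{g-2})$ can have dimension greater than 2.  In that case Theorem IV places $\mathfrak{D}$ on the boundary of the effective cone, and we make no claim that its ray is extremal.

\end{document}
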